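\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, fullpage, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\la}{\lambda}
\newcommand{\bits}{\{0,1\}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{On the selector channel with complete feedback,\\
with an application to guessing secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the guessing secrets problem, an adversary holds two of $N$ elements and answers each yes/no question truthfully for one of the two, chosen anew every time. Let $f(N)$ be the number of adaptive questions needed to learn all that can be learned about the pair. In 2001, Chung, Graham and Leighton proved that $3\log_2 N - 5 \le f(N) \le 4\log_2 N + 3$, and they suspected that $f(N) \sim 4\log_2 N$. We refute this by showing that $f(N) \le \frac{11}{3}\log_2 N + O(1)$. We also show that $f(N) \ge (3.106 - o(1))\log_2 N$, so neither of their bounds is asymptotically tight. Both results come from viewing the problem as zero-error communication over a two-user channel with complete feedback.
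\end{abstract}

\section{Introduction}

The (two-user) \emph{selector channel} has two binary inputs and one binary output. Two senders hold messages $w_1 \in \bits^{\ell_1}$ and $w_2 \in \bits^{\ell_2}$. At time $k$ they submit bits $x_{1k}$ and $x_{2k}$, and an adversary selects the output $y_k \in \{x_{1k}, x_{2k}\}$. The channel has \emph{complete feedback} if each $x_{ik}$ may be any function of $w_i$ and $y_1, \dots, y_{k-1}$.

The adversary can ignore one sender altogether, so the receiver cannot hope to recover both messages. We call a choice of encoding functions for $t$ channel uses an $(\ell_1, \ell_2, t)$ \emph{resolving code} if every output sequence determines at least one message. That is, for every $y \in \bits^t$ there is $i \in \{1,2\}$ such that all pairs $(w_1, w_2)$ that can produce $y$ have the same $w_i$. Set
\[
  g(\ell_1, \ell_2) := \min\{t \colon \text{an } (\ell_1, \ell_2, t) \text{ resolving code exists}\}.
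\]

There is a simple way to make progress at two uses per bit. Let sender 1 submit its next message bit twice, and let sender 2 submit its next message bit followed by the complement. The output $00$ or $11$ reveals the bit of sender 1, and the output $01$ or $10$ reveals the bit of sender 2. Hence $g(\ell_1, \ell_2) \le 2(\ell_1 + \ell_2)$. In different language, this is the strategy of Chung, Graham and Leighton~\cite{CGL01} for complete bipartite graphs. Our main result is that it can be beaten. Logarithms are binary throughout.

\begin{theorem} \label{thm:main}
For the selector channel with complete feedback,
\[
  g(\ell_1, \ell_2) \le \tfrac{11}{6}(\ell_1 + \ell_2) + O(1)
  \quad\text{and}\quad
  g(\ell, \ell) \ge \frac{\ell}{\log(5/4)} - O(\sqrt{\ell}).
\]
\end{theorem}

Our interest in this channel stems from the \emph{guessing secrets} problem, which was introduced in~\cite{CGL01} in connection with the routing of Internet traffic. An adversary holds two distinct elements, the \emph{secrets}, of an $N$-element set $\Omega$. A question is a function $F \colon \Omega \to \bits$, and the adversary replies with the value of $F$ at either secret. A pair of elements is \emph{consistent} if it could have produced all the replies so far. Of two disjoint pairs, one can always be ruled out by a suitable question. On the other hand, the adversary can keep all pairs of a star consistent by answering for its center, and all pairs of a triangle by answering with the majority. The goal is therefore to reach a state in which no two consistent pairs are disjoint.

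Let $f(N)$ be the least number of questions that achieves this in the worst case, when each question may depend on the earlier replies. Chung, Graham and Leighton~\cite{CGL01} showed that
\[
  3\log N - 5 \le f(N) \le 4\log N + 3 \quad\text{for } N > 2,
\]
and they suspected that the truth is $f(N) \sim 4\log N$. As far as we know, neither leading constant has been improved since. The next theorem transfers bounds from the channel to the game.

\begin{theorem} \label{thm:correspondence}
If $N \ge 2^{\ell+1}$, then $f(N) \ge g(\ell, \ell)$. Conversely, if $g(\ell_1, \ell_2) \le c(\ell_1 + \ell_2) + O(1)$ for a constant $c > 3/2$, then $f(N) \le 2c\log N + O(1)$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:correspondence} together disprove the conjectured asymptotics. They also show that the constant $3$ is not the answer.

\begin{corollary} \label{cor:secrets}
The number of adaptive questions needed to guess two secrets among $N$ elements satisfies
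\[
  \frac{\log N}{\log(5/4)} - O(\sqrt{\log N}) \le f(N) \le \frac{11}{3}\log N + O(1),
\]
where $1/\log(5/4) \approx 3.10628$. \qed
\end{corollary}

The problem has also been studied in the oblivious setting, where all questions are fixed beforehand. An oblivious strategy is the same thing as a $(2,2)$-separating system, and the bounds on such systems in~\cite{KS88} place the number of questions between $(3.52 - o(1))\log N$ and $(15.58 + o(1))\log N$. Alon, Guruswami, Kaufman and Sudan~\cite{AGKS07} gave explicit oblivious strategies with $O(\log N)$ questions and efficient decoding.

\section{Proof ideas}

Our starting point is the work of Florin, Ho and Jiang~\cite{FHJ22} on quantitative group testing with two defectives. They regard the defectives as the two senders of a binary adder channel with feedback. The rate is then governed by an entropy inequality of Dueck~\cite{Due85}, which has to hold for every coupling of the two inputs. They remove this quantifier and analyze a Lagrangian with a fixed multiplier.

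We follow the same plan in three steps. The obstacle is that on the adder channel each sender can read the other's input off the output, whereas on the selector channel it cannot. The first step is thus a new coding theorem, with a hypothesis of Dueck's type.

An \emph{$(s, m)$ scheme} is a choice of encoding functions for $m$ uses of the channel in which both senders have the message set $\Sigma := \bits^s$. Nothing needs to be decoded. For $y \in \bits^m$, let $G_y \subseteq \Sigma \times \Sigma$ be the set of message pairs that can produce the output $y$.

\begin{theorem} \label{thm:coding}
Let $\la \ge 2/3$. Suppose that an $(s, m)$ scheme satisfies
\begin{equation} \label{eqn:coupling}
  H(X_1, X_2) + \la\bigl(H(X_1 \mid X_2) + H(X_2 \mid X_1)\bigr) < 2s(1 + \la) - m
\end{equation}
for every $y \in \bits^m$ and every random pair $(X_1, X_2)$ with values in $G_y$. Then
\[
  g(\ell_1, \ell_2) \le (1 + \la)(\ell_1 + \ell_2) + O(1).
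\]
\end{theorem}

To see what \eqref{eqn:coupling} means, rewrite it as
\[
  m + I(X_1; X_2) < (1 + \la)\bigl(2s - H(X_1 \mid X_2) - H(X_2 \mid X_1)\bigr).
\]
After the scheme has been run, the receiver is missing $H(X_1, X_2)$ bits. Of these, $H(X_1 \mid X_2)$ and $H(X_2 \mid X_1)$ are private to the senders and have to be sent again. The other $I(X_1; X_2)$ bits can then be sent by both senders in unison. They cost only one use each, because equal inputs leave the adversary no choice.

The second step replaces the quantifier over $(X_1, X_2)$ by one finite sum. Given a nonempty $G \subseteq \Sigma \times \Sigma$ and weights $u, v \colon \Sigma \to (0, \infty)$, define for $(x_1, x_2) \in G$
\begin{equation} \label{eqn:rho}
  \rho(x_1, x_2) := \frac{U(x_2)V(x_1)}{u(x_1)v(x_2)},
  \quad\text{where}\quad
  U(x_2) := \sum_{x \colon (x, x_2) \in G} u(x), \quad
  V(x_1) := \sum_{x \colon (x_1, x) \in G} v(x).
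\end{equation}

\begin{lemma} \label{lem:elim}
For every $\la \ge 0$ and every random pair $(X_1, X_2)$ with values in $G$,
\[
  H(X_1, X_2) + \la\bigl(H(X_1 \mid X_2) + H(X_2 \mid X_1)\bigr)
  \le \log \sum_{(x_1, x_2) \in G} \rho(x_1, x_2)^\la.
\]
\end{lemma}

The third step is to fix the multiplier $\la = 5/6$ and to exhibit a scheme together with weights.

\begin{proposition} \label{prop:scheme}
There is a $(3, 2)$ scheme in which every $G_y$ admits weights with
\[
  \sum_{(x_1, x_2) \in G_y} \rho(x_1, x_2)^{5/6} < 2^9.
\]
\end{proposition}

The lower bound is independent of these steps and rests on a random adversary.

\begin{proposition} \label{prop:lower}
If an $(\ell, \ell, t)$ resolving code exists, then $t\log(5/4) \ge \ell - 2\sqrt{t} - 2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s = 3$, $m = 2$ and $\la = 5/6$, the right side of \eqref{eqn:coupling} equals $9$. By Lemma~\ref{lem:elim}, the scheme of Proposition~\ref{prop:scheme} satisfies \eqref{eqn:coupling}, and Theorem~\ref{thm:coding} gives the upper bound. In particular $g(\ell, \ell) = O(\ell)$, so Proposition~\ref{prop:lower} with $t = g(\ell, \ell)$ gives the lower bound.
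\end{proof}

Section~\ref{sec:application} relates the game to the channel and proves Theorem~\ref{thm:correspondence}. Sections~\ref{sec:coding}, \ref{sec:elim} and~\ref{sec:scheme} carry out the three steps in order. Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}, and Section~\ref{sec:open} records what remains open.

\section{Application to guessing secrets} \label{sec:application}

Suppose it is known that one secret lies in $S_1$ and the other in $S_2$, where $S_1$ and $S_2$ are disjoint. Regard $S_i$ as the message set of sender $i$. The restrictions of a question to $S_1$ and $S_2$ are then the two encoding functions for one use of the selector channel, and the reply is the output. In particular, if $|S_i| \le 2^{\ell_i}$, then $g(\ell_1, \ell_2)$ questions identify one of the secrets, which ends the game. We refer to this situation as the \emph{bipartite game}.

The following lemma is used both here and in the next section.

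\begin{lemma} \label{lem:three}
Let $T_0, T_1, Z$ be disjoint sets, and suppose that the secrets are known to lie in two different ones. Give every element of $Z$ a label in $\bits^r$. With $r + 2$ questions one can find either
\begin{enumerate}[label=(\alph*),nosep]
  \item an index $j \in \bits$ such that $T_j$ contains a secret, or
  \item a word $y \in \bits^r$ such that any secret in $Z$ has label $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k = 1, \dots, r$, ask the question that equals $0$ on $T_0$, equals $1$ on $T_1$, and equals the $k$th bit of the label on $Z$. Let $y$ be the word of replies. Among the elements of $Z$ whose label differs from $y$, let $Z_0$ consist of those whose label is at least $y$ in every coordinate, and let $Z_1$ consist of those whose label is at most $y$ in every coordinate.

If one secret is in $T_0$ and the other is in $Z$, then the latter supplied every reply $1$, so its label is at least $y$. The case of $T_1$ is symmetric. Hence a secret in $Z$ whose label differs from $y$ lies in some $Z_j$, and the other secret then lies in $T_j$.

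Now ask about membership in $T_j \cup Z_j$ for $j = 0, 1$. A positive reply shows that $T_j \cup Z_j$ contains a secret, and so $T_j$ does. A negative reply shows that the secrets are not both in $T_j \cup Z_j$, and so neither is in $Z_j$. Two negative replies therefore give (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correspondence}]
For the first assertion, choose disjoint $S_1, S_2 \subseteq \Omega$ of size $2^\ell$. An optimal strategy defines encoding functions for $f(N)$ channel uses. At the end, the consistent pairs between $S_1$ and $S_2$ form a bipartite graph with no two disjoint edges. Such a graph is a star, so the code is resolving.

For the second assertion, let $\ell := \lceil \log N \rceil$. The strategy has two phases, each of which may hand over to the bipartite game.

\paragraph{Phase 1: separating the secrets.}
We maintain a set $C$ that contains a secret and an integer $b \ge 0$ with $|C| \le 2^b$, starting from $C = \Omega$ and $b = \ell$. If $b = 0$, we are done. Otherwise split $C$ into four parts $C_z$, $z \in \bits^2$, of size at most $2^{\max(b-2, 0)}$. Ask for the two bits of $z$, using the value $0$ outside $C$, and let $y$ be the replies. Then ask about membership in $C_y$. If the reply is positive, replace $C$ by $C_y$ and $b$ by $\max(b - 2, 0)$, and repeat.

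If the reply is negative, the secrets are not both in $C_y$. They are not both in another $C_z$, because the replies would then have been $z$, and they are not both outside $C$. So they lie in different parts of the partition of $\Omega$ into the four sets $C_z$ and $\Omega \setminus C$. Ask about membership in every union of two parts. Afterwards, the pairs of parts that can still hold the secrets intersect pairwise, so they form a star or a triangle.

Up to this point we have asked at most $\frac32(\ell - b) + O(1) \le c(\ell - b) + O(1)$ questions. In the case of a star, one secret is in the central part and the other is in its complement. One of these two sets is contained in $C$, so the bipartite game ends within $c(\ell + b) + O(1)$ more questions, as required. In the case of a triangle, at least two of the three parts are contained in $C$, and we enter Phase 2 with $a := \ell$.

\paragraph{Phase 2: shrinking a triangle.}
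We maintain three disjoint sets with the secrets in two different ones. Two of the sets have size at most $2^b$, the third has size at most $2^a$, and the number of questions asked so far is at most
\begin{equation} \label{eqn:budget}
  c(2\ell - a - b) + O(1).
\end{equation}
Since $c > 3/2$, we can fix an integer $r$ with $3(r + 2) \le 2cr$. Applying Lemma~\ref{lem:three} with evenly distributed labels, we can divide the size bound of any one set by $2^r$ with $r + 2$ questions, unless outcome (a) occurs.

While $a \ge b \ge r$, shrink all three sets in turn. This lowers $a + b$ by $2r$ at a cost of at most $2cr$ questions. While $a \ge r > b$, shrink only the third set, which lowers $a$ by $r$ at a cost of at most $cr$ questions. Neither step increases the additive constant in \eqref{eqn:budget}.

If outcome (a) occurs, then a known set contains one secret and the union of the other two sets contains the other. The bipartite game then ends within $c(a + b + 1) + O(1)$ more questions. If it never occurs, we arrive at $a, b < r$. Only boundedly many elements are left, and we ask about every pair of them. In all cases the total is at most $2c\ell + O(1)$.
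\end{proof}

\section{A coding theorem for the selector channel} \label{sec:coding}

The code is assembled from known devices. Gaarder and Wolf~\cite{GW75} observed that senders with feedback can cooperate to remove the receiver's uncertainty, and Cover and Leung~\cite{CL81} developed this into block Markov coding. Our senders learn each other's data by binning, as in Slepian and Wolf~\cite{SW73}, in the worst-case interactive form studied by Naor, Orlitsky and Shor~\cite{NOS93}. Passing the bin indices on to the next block resembles Schalkwijk's bootstrapping~\cite{Sch83}, and backward decoding is due to Willems and van der Meulen~\cite{WM85}.

The additional difficulty here is that the adversary may refuse to let a given sender speak. We arrange that every such refusal reveals bits of the other sender's message at a favorable rate. First we record the binning statement.

\begin{lemma} \label{lem:color}
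Let $q \ge 1$, and consider a bipartite graph with parts $A$ and $B$ of size at most $2^q$, in which every vertex of $B$ has degree $D \ge 1$. Then $A$ can be colored with $D$ colors so that each color appears on at most $6q|A|/D$ vertices, and on at most $6q$ neighbors of each vertex of $B$.
\end{lemma}

\begin{proof}
Color uniformly at random. A binomial variable with mean $\mu$ is at least $\theta$ with probability at most $(e\mu/\theta)^\theta \le 2^{-\theta}$ whenever $\theta \ge 6\mu$. The counts in question have mean $|A|/D \ge 1$ or mean $1$, so each bound fails with probability at most $2^{-6q}$. There are $D(|B| + 1) < 2^{6q}$ bounds in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Set $c := 1 + \la \ge 5/3$. By compactness there is $\eta > 0$ such that the left side of \eqref{eqn:coupling} is always at most $2sc - m - \eta$. Let $n$ and $J$ be large constants, to be chosen below. The constants implied in $O(\log n)$ depend only on $s$ and $m$.

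We describe what the senders do along any actual run of the channel. For messages that are inconsistent with the outputs, the encoding functions are arbitrary. We call a quantity \emph{public} if the receiver has determined it. By feedback, the senders know all public quantities.

Each sender keeps a \emph{supply}, an ordered list of its message bits that initially contains the whole message. Which positions are in a supply will always be public. A message bit is \emph{disclosed} once the procedure below has made its value public.

\paragraph{Announcements.}
Suppose that sender $i$ has to make a bit public. Apply Lemma~\ref{lem:three} with $r = 3$. Here $T_j$ is the set of messages of sender $i$ for which the bit equals $j$, and $Z$ is the message set of the other sender, labeled by the first three bits of its supply. After five uses, either the desired bit is public or these three supply bits are disclosed. We call the second outcome a \emph{stall}. After a stall, the three bits leave the supply and we try again.

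A stall takes $5 \le 3c$ uses, which is at most $c$ per bit that it discloses. Apart from stalls, \emph{announcing} a word in this way takes five uses per bit.

\medskip

The code proceeds in \emph{stages}. A stage consists of a forward pass and a backward pass over $J$ blocks. If a supply is ever too short for the next step, we jump to the endgame described at the end of the proof.

\paragraph{The forward pass.}
For $j = 1, \dots, J$, block $j$ is sent as follows.
\begin{enumerate}[label=(F\arabic*)]
  \item Sender $i$ forms a word $\bx_i \in \Sigma^n$ of $sn$ bits. The word begins with the sender's \emph{carry} from block $j - 1$, which is empty if $j = 1$. It is filled up with bits removed from the supply.
  \item The senders run the scheme once for each of the $n$ coordinates. This takes $mn$ uses and produces $\by \in (\bits^m)^n$.
  \item Sender $i$ announces the joint type of $\bx_i$ and $\by$, that is, how often each element of $\Sigma \times \bits^m$ occurs among their coordinates. This requires $O(\log n)$ bits.
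\end{enumerate}

Let $A_i \subseteq \Sigma^n$ be the set of words that have the announced joint type with $\by$. Join $\bx_1' \in A_1$ to $\bx_2' \in A_2$ if their $k$th coordinates form a pair in $G_{y_k}$ for every $k \in [n]$. This bipartite graph is public, and $(\bx_1, \bx_2)$ is one of its edges. The permutations of $[n]$ that fix $\by$ preserve the graph and act transitively on each $A_i$. So if there are $E$ edges, every vertex of $A_2$ has degree $D_1 := E/|A_2|$, and every vertex of $A_1$ has degree $D_2 := E/|A_1|$.

Lemma~\ref{lem:color} with $q = sn$ provides a coloring $\chi_i$ of $A_i$ with $D_i$ colors for $i = 1, 2$. These colorings are fixed in advance for every possible graph. The carry of sender $i$ from block $j$ is the color $\chi_i(\bx_i)$, written with $\lceil \log D_i \rceil \le sn$ bits.

After block $J$, both senders announce their carries. This takes at most $10sn$ uses apart from stalls.

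\paragraph{The backward pass.}
For $j = J, \dots, 1$, both carries from block $j$ are public, and the block is resolved as follows.
\begin{enumerate}[label=(B\arabic*)]
  \item Sender 2 lists the neighbors of $\bx_2$ that have color $\chi_1(\bx_1)$. The list has at most $L := 6sn$ entries and contains $\bx_1$. Read the entries as integers below $2^{sn}$. The product of their pairwise differences has fewer than $snL^2$ prime divisors, so they are distinct modulo one of the first $snL^2$ primes (this is the hashing of~\cite{FKS84}). Sender 2 announces such a prime, and sender 1 announces the residue of $\bx_1$. This requires $O(\log n)$ bits, and afterwards sender 2 knows $\bx_1$.
  \item Both senders submit the binary index of $\bx_1$ in its color class. Their inputs agree, so $\bx_1$ becomes public. The class has at most $L|A_1|/D_1 = LE/(D_1D_2)$ elements, so this takes at most $\log\frac{E}{D_1D_2} + O(\log n)$ uses.
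  \item Sender 2 announces the index of $\bx_2$ among the at most $L$ neighbors of $\bx_1$ that have color $\chi_2(\bx_2)$. This requires $O(\log n)$ bits.
\end{enumerate}
Both words of block $j$ are now public. Thus the supply bits placed in them are disclosed, and the carries from block $j - 1$ are public.

\begin{claim}
In every block,
\[
  mn + \log\frac{E}{D_1D_2} \le c\bigl(2sn - \log(D_1D_2)\bigr) - \eta n.
\]
\end{claim}

\begin{proof}[Proof of claim]
Let $(\mathbf{X}_1, \mathbf{X}_2)$ be a uniformly random edge of the graph. Then
\[
  H(\mathbf{X}_1, \mathbf{X}_2) = \log E, \quad
  H(\mathbf{X}_1 \mid \mathbf{X}_2) = \log D_1, \quad
  H(\mathbf{X}_2 \mid \mathbf{X}_1) = \log D_2.
\]
Each of these entropies is at most the sum over $k \in [n]$ of the corresponding entropy of the $k$th coordinates $(X_{1k}, X_{2k})$. This pair takes values in $G_{y_k}$, so
\[
  \log E + \la\log(D_1D_2) \le n(2sc - m - \eta).
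\]
Substituting $\la = c - 1$ and rearranging gives the claim.
\end{proof}

\paragraph{The cost of a stage.}
Let $\kappa_j$ be the total length of the two carries from block $j$, and let $\kappa_0 := 0$. In block $j$ we have $\kappa_j \le \log(D_1D_2) + 2$. The number of message bits placed in the blocks of the stage is
\[
  M := \sum_{j=1}^J (2sn - \kappa_{j-1}) \ge \sum_{j=1}^J (2sn - \kappa_j).
\]
By the claim, the number of uses in a completed stage, apart from stalls, is at most
\[
  \sum_{j=1}^J \bigl(c(2sn - \kappa_j) - \eta n + O(\log n)\bigr) + 10sn
  \le cM - J\bigl(\eta n - O(\log n)\bigr) + 10sn.
\]
Fix $n$ so that the $O(\log n)$ term is at most $\eta n/2$, and fix $J \ge 20s/\eta$. The bound is then at most $cM$. Hence a completed stage, including its stalls, takes at most $c$ uses per bit that it discloses. It discloses at least $2sn$ bits, so the endgame is eventually reached.

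\paragraph{The endgame.}
Suppose that the supply of sender $i$ is too short for the next step. Abandon the current stage. Apart from stalls, that stage has taken $O(1)$ uses, because $n$ and $J$ are constants. Sender $i$ has at most $(J + 1)sn + 3 = O(1)$ undisclosed bits.

Return all undisclosed bits of the other sender to its supply, and let sender $i$ announce its own undisclosed bits. If fewer than three supply bits remain for a label, pad the label with zeros. Stop as soon as one of the two messages is fully disclosed. At most one stall involves padding, and apart from stalls the endgame takes $O(1)$ uses.

Every bit is disclosed at most once, so the run takes at most $c(\ell_1 + \ell_2) + O(1)$ uses, and it ends with the receiver knowing one of the messages. Adding idle uses to shorter runs gives a resolving code of this length.
\end{proof}

\section{Quantifier elimination} \label{sec:elim}

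The weights in \eqref{eqn:rho} serve as a guess for the two conditional distributions of the worst pair $(X_1, X_2)$. Any guess gives a valid bound.

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
For fixed $x_2$, the numbers $u(x_1)/U(x_2)$ form a probability distribution on the $x_1$ with $(x_1, x_2) \in G$. The same holds with the roles of the coordinates exchanged. Gibbs' inequality therefore gives
\[
  H(X_1 \mid X_2) \le \mathbb{E}\log\frac{U(X_2)}{u(X_1)}, \qquad
  H(X_2 \mid X_1) \le \mathbb{E}\log\frac{V(X_1)}{v(X_2)}.
\]
Let $p$ be the distribution of $(X_1, X_2)$. The expression to be bounded is at most
\[
  H(X_1, X_2) + \la\,\mathbb{E}\log\rho(X_1, X_2)
  = \mathbb{E}\log\frac{\rho(X_1, X_2)^\la}{p(X_1, X_2)}
  \le \log\sum_{(x_1, x_2) \in G}\rho(x_1, x_2)^\la,
\]
where the last step is Jensen's inequality.
\end{proof}

This already suffices to beat the constant $4$. Consider the $(1, 1)$ scheme in which each sender submits its bit. We have $G_0 = \{(0,0), (0,1), (1,0)\}$, and $G_1$ is symmetric. With $u(0) = v(0) = 4$ and $u(1) = v(1) = 3$,
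\[
  \sum_{G_0} \rho = \frac{49}{16} + \frac73 + \frac73 < 8.
\]
So \eqref{eqn:coupling} holds for $\la = 1$, and by continuity it holds for some $\la < 1$.

\section{A scheme with two channel uses} \label{sec:scheme}

After one use of the channel the two senders are correlated, since at most one of them has been overruled. We exploit this to make them agree more often in the second use. That correlation created by feedback can be used directly is familiar from the work of Ozarow~\cite{Oza84} and of Bross and Lapidoth~\cite{BL05}.

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Let $\Sigma = \bits^3$. In the first use, each sender submits the first bit of its message. The output $y_1$ divides $\Sigma$ into three classes:
\[
  P := \{y_1 01,\ y_1 10,\ y_1 11\}, \quad Q := \{y_1 00\}, \quad R := \Sigma \setminus (P \cup Q).
\]
Their sizes are $3$, $1$ and $4$, and the first output excludes exactly the pairs in $R \times R$.

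In the second use, sender 1 submits $0$ on $P$ and $1$ on $Q \cup R$, while sender 2 submits $1$ on $P$ and $0$ on $Q \cup R$. The output $y_2 = 0$ excludes $(Q \cup R) \times P$, and the output $y_2 = 1$ excludes $P \times (Q \cup R)$. The two resulting sets $G_y$ differ by an exchange of the senders, so we may assume that $y_2 = 0$.

On the classes $P, Q, R$, let $u$ take the values $5, 4, 2$, and let $v$ take the values $6, 8, 7$. Then $U$ takes the values $15, 27, 19$, and $V$ takes the values $54, 36, 8$. The set $G_y$ consists of the following $33$ pairs.
\[
  \begin{array}{c|c|l}
    \text{classes} & \text{number of pairs} & \qquad\qquad \rho \\ \hline
    P \times P & 9  & (15 \cdot 54)/(5 \cdot 6) = 27 \\
    P \times Q & 3  & (27 \cdot 54)/(5 \cdot 8) = 36.45 \\
    P \times R & 12 & (19 \cdot 54)/(5 \cdot 7) < 29.32 \\
    Q \times Q & 1  & (27 \cdot 36)/(4 \cdot 8) < 30.38 \\
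    Q \times R & 4  & (19 \cdot 36)/(4 \cdot 7) < 24.43 \\
    R \times Q & 4  & (27 \cdot 8)/(2 \cdot 8) = 13.5
  \end{array}
\]
The first five rows contain $29$ pairs, and their values of $\rho$ add up to less than
\[
  243 + 109.35 + 351.84 + 30.38 + 97.72 = 832.29 < 29 \cdot 28.7.
\]
Since $28.7 < 117649/4096 = (7/4)^6$, the concavity of $x \mapsto x^{5/6}$ shows that these rows contribute less than
\[
  29 \cdot (7/4)^5 = 487403/1024 < 476
\]
to the sum of $\rho^{5/6}$. Since $13.5^5 < 448404 < 531441 = 9^6$, the last row contributes less than $4 \cdot 9 = 36$. The total is less than $476 + 36 = 2^9$.
\end{proof}

\section{Lower bound on \texorpdfstring{$g(\ell,\ell)$}{g(l,l)}} \label{sec:lower}

Suppose that the adversary selects a sender by tossing a fair coin. Given the input of one sender, the other sender then faces a Z-channel with crossover probability $1/2$, whose capacity is $\log(5/4)$. The same constant appears in the bound of Erd\H{o}s, Frankl and F\"uredi~\cite{EFF82} on cover-free families. The proof below applies this observation to both senders at once.

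\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $w_1, w_2 \in \bits^\ell$ independently and uniformly, and let each output copy the input of a sender chosen by a fresh fair coin. Let $d_i = d_i(w_i, y)$ be the number of times $k$ at which the input of sender $i$, computed from $w_i$ and $y_1, \dots, y_{k-1}$, differs from $y_k$. The two inputs disagree at exactly $d_1 + d_2$ times, so
\[
  \Pr(y \mid w_1, w_2) = 2^{-d_1 - d_2}
\]
whenever $(w_1, w_2)$ can produce $y$. For a fixed $w_i$, the map that sends $y$ to its set of such times $k$ is a bijection onto the subsets of $[t]$. Hence
\begin{equation} \label{eqn:five-quarters}
  \sum_{y \in \bits^t} 4^{-d_i(w_i, y)} = (5/4)^t.
\end{equation}

The difference $d_1 - d_2$ is the final value of a martingale that starts at $0$ and has $t$ increments in $\{-1, 0, 1\}$. By Chebyshev's inequality, the event $\mathcal{B}$ that $|d_1 - d_2| \le 2\sqrt{t}$ has probability at least $3/4$. On $\mathcal{B}$ we have $2^{-d_1 - d_2} \le 2^{2\sqrt{t}}\,4^{-d_i}$ for both values of $i$.

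Let $\mathcal{R}_i$ be the event that the output determines $w_i$. On $\mathcal{R}_1$, each pair $(w_2, y)$ is compatible with at most one $w_1$. So by \eqref{eqn:five-quarters},
\[
  \Pr(\mathcal{B} \cap \mathcal{R}_1)
  \le 2^{-2\ell}\sum_{w_2}\sum_{y} 2^{2\sqrt{t}}\,4^{-d_2(w_2, y)}
  = 2^{2\sqrt{t} - \ell}(5/4)^t.
\]
The same bound holds for $\mathcal{R}_2$. Since the code is resolving, one of $\mathcal{R}_1$ and $\mathcal{R}_2$ always occurs. Therefore $3/4 \le 2 \cdot 2^{2\sqrt{t} - \ell}(5/4)^t$, and the proposition follows by taking logarithms.
\end{proof}

\section{An open problem} \label{sec:open}

Corollary~\ref{cor:secrets} rules out both $3$ and $4$ as the leading constant of $f(N)$, but it does not identify that constant. The value $11/3$ is not the answer either. The inequality in Proposition~\ref{prop:scheme} is strict, so the same scheme works with a slightly smaller $\la$.

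\begin{problem}
Does $f(N)/\log N$ converge as $N \to \infty$, and if so, to what limit?
\end{problem}

By Theorem~\ref{thm:coding} and Lemma~\ref{lem:elim}, any better scheme can be certified by evaluating finitely many finite sums. A scheme that satisfies \eqref{eqn:coupling} with $\la = 3/4$ would be of particular interest. It would give $f(N) \le 3.5\log N + O(1)$, which is below the known lower bound for oblivious strategies, and so it would prove that adaptivity lowers the leading constant.

\end{document}
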